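\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}

\parskip\smallskipamount
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\title{\textsc{Growth of reverse immunization contact processes without break points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} We consider the supercritical nearest neighbours contact process on the integers, modified so that a site catches its first infection at a reduced rate. Tzioufas proved a strong law and a central limit theorem for the rightmost infected site, a strong law for the number of infected sites, and complete convergence. We give a short proof of all four results. It needs no renormalization of the modified process, no regeneration structure, and no tail estimate for its extinction time.

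\section{Introduction and main result}

The \emph{three state contact process} with parameters $(\lambda,\mu)$ is the Markov process $\zeta_t$ on $\{-1,0,1\}^{\Z}$ in which a site $x$ with $n(x)$ nearest neighbours in state $1$ makes the transitions
\[
-1\to1\ \text{ at rate }\lambda\, n(x),\qquad
0\to1\ \text{ at rate }\mu\, n(x),\qquad
1\to0\ \text{ at rate }1 .
\]
The states $1$, $0$ and $-1$ stand for infected, recovered and never infected. The case $\mu\ge\lambda$, in which a past infection makes a site easier to infect, is called \emph{reverse immunization}. For $\lambda=\mu$ the infected sites form the ordinary contact process. We write $\mu_c$ for its critical value, $\bar\nu_\mu$ for its upper invariant measure, and $\theta$ for the density of $\bar\nu_\mu$.

The \emph{standard configuration} has state $1$ at the origin and $-1$ elsewhere. Let $I_t$ be the set of infected sites of the process started from it, and put
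\[
r_t=\sup I_t,\qquad l_t=\inf I_t,\qquad S=\{I_t\ne\emptyset\text{ for all }t\},\qquad \beta=\pr(S).
\]
Durrett and Schinazi \cite{DS} showed that $\beta>0$ when $\mu>\mu_c$ and $\lambda>0$. We prove the following theorem of Tzioufas \cite[Theorem 2.1]{T}, also published in \cite{T11}. Weak convergence is denoted by $\Rightarrow$.

\begin{thm}\label{main}
Suppose that $\mu\ge\lambda>0$ and $\mu>\mu_c$. Then $\beta>0$, and there are $\alpha,\sigma^2\in(0,\infty)$ such that, conditional on $S$, as $t\to\infty$,
\begin{enumerate}
\item[(i)] $r_t/t\to\alpha$ almost surely;
\item[(ii)] $(r_t-\alpha t)/\sqrt t\Rightarrow N(0,\sigma^2)$;
\item[(iii)] $|I_t|/t\to2\alpha\theta$ almost surely;
\item[(iv)] $I_t\Rightarrow\bar\nu_\mu$. Without the conditioning, $I_t\Rightarrow(1-\beta)\delta_\emptyset+\beta\bar\nu_\mu$.
\end{enumerate}
\end{thm}

The proof in \cite{T} starts from the renormalization of the three state process in \cite{DS}, which extends that of Bezuidenhout and Grimmett \cite{BG}. It derives exponential estimates for late extinction and for slow growth. It then constructs break points in the manner of Kuczek \cite{K}, and shows that their increments are i.i.d.\ and exponentially bounded. Foss and Zachary \cite{FZ} give a general theory of such points. Recent proofs for related models also go through regeneration \cite{AV,MSTV}, or through mixing rates obtained from the tail of the extinction time \cite{He}.

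We avoid these steps by the following observation. Call the passage from the first infection of $j$ to that of $j+1$ a \emph{stage}, and give each stage its own graphical construction. To compare two processes, follow the descendants of the newest infected site, and start again at the next stage whenever they die out. Such trials are also used in \cite{GP,K,T}. With our coupling a failed trial, \emph{however long it lasts, allows the two processes to differ in the duration of only one stage}. So we need only count the failures, and their number is geometric. A union bound shows that no stage is very long. Hitting times are therefore additive up to a polylogarithmic error, and their limit theorems follow from those for i.i.d.\ sums. A resampling argument gives the explicit bound $\sigma^2\ge\alpha^3\beta\lambda/(1+\lambda)^3$.

No result about the three state process is assumed, not even survival. We quote two textbook estimates for the \emph{ordinary} contact process, (\ref{edge}) and (\ref{dens}) below. They come from the percolation construction of Durrett and Griffeath \cite{DG}, on which \cite{T} also relies. Several further ideas are borrowed. Coupling processes as seen from their edges goes back to Galves and Presutti \cite{GP}, and Alvarenga and Valesin \cite{AV} also build processes by joining space-time pieces of random length. The passage from approximate additivity to a central limit theorem is a known dyadic argument; see Mathieu and Sisto \cite{MS} and, for growing errors, Chaudkhari, Gorski and Silva \cite{CGS}. The deductions of survival and of (iii) and (iv) from the growth of the edges follow the classical ones in \cite{D80,DG,G}. All of these arguments are given in full.

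Section \ref{prel} contains the graphical construction and a coupling lemma. Section \ref{wait} bounds the durations of the stages. Section \ref{hit} proves the limit theorems for hitting times, and Section \ref{final} deduces Theorem \ref{main}.

\section{Preliminaries: graphical construction and coupling}\label{prel}

From now on $\mu\ge\lambda>0$ and $\mu>\mu_c$. The letters $C,\gamma$ denote positive finite constants, which may depend on $\lambda,\mu$ and change from line to line.

A \emph{graphical construction} consists of independent Poisson processes of \emph{marks}: recoveries at rate $1$ at each site, and arrows at rate $\mu$ from each site to each neighbour. Every arrow is independently declared a \emph{$\lambda$-arrow} with probability $\lambda/\mu$. A recovery at $y$ changes state $1$ to $0$. An arrow from an infected site to $y$ infects $y$ if $y$ is in state $0$ or if the arrow is a $\lambda$-arrow. In both cases we say that the mark \emph{acts on} $y$. Almost surely no two marks are simultaneous and, for each $t$, every finite set lies in a finite interval that no arrow enters or leaves by time $t$. Hence these rules define the process from all initial configurations at once, and comparisons can be checked one mark at a time.

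A \emph{path} is a right-continuous trajectory in $\Z$ that jumps only along arrows, of either type, and meets no recovery. Let $\xi^A_t$ be the set of sites reached at time $t$ by paths starting in $A$ at time $0$. This is the ordinary contact process with parameter $\mu$. Write $\xi_t=\xi_t^{\Z}$ and $\theta_t=\pr(0\in\xi_t)$, so that $\xi_t\Rightarrow\bar\nu_\mu$ and $\theta_t\downarrow\theta$. The two estimates we quote are that, for some $b>0$ and all $t\ge0$,
\begin{align}
\pr\big(\sup\xi_t^{(-\infty,0]}\le bt\big)&\le Ce^{-\gamma t},\label{edge}\\
\theta_t-\theta&\le Ce^{-\gamma t}.\label{dens}
\end{align}
The first is \cite[Theorem 4]{DG}. The second is \cite[Theorem VI.3.23]{L}, since by self-duality $\theta_t-\theta$ is the probability that $\xi^{\{0\}}$ dies out at a finite time greater than $t$.

In any of these processes the rightmost infected site moves to the right by unit steps, at rate at most $\mu$. Its largest gain in the $t$ time units after a stopping time is therefore, given the past, stochastically at most a Poisson variable of mean $\mu t$. We call this the \emph{Poisson bound}. It applies equally to leftward motion and to paths followed backwards in time.

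For an interval $J$, let $\zeta^J_t$ be the process started from $1$ on $J$ and $-1$ off $J$, and let $I^J_t$ be its infected set. The next lemma is the usual nearest neighbours coupling; compare \cite{D80} and \cite[Lemmas 2.3 and 2.4]{T}.

\begin{lem}\label{coup}
Let all processes use the same graphical construction.
\begin{enumerate}
\item[(a)] While $I_t^J\neq\emptyset$, we have $I^J_t=\xi_t\cap[\inf I^J_t,\sup I^J_t]$.
\item[(b)] Let $J$ be finite, and let $\zeta_0$ agree with $\zeta^J_0$ on $[\min J,\infty)$. While $I_t^J\neq\emptyset$, the processes $\zeta_t$ and $\zeta^J_t$ have the same rightmost infected site.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $I^J_t\subseteq\xi_t$. The sites not in state $-1$ form an interval, which contains $[\inf I^J_t,\sup I^J_t]$. So a mark acting on a site of the latter interval has the same effect on $I^J_t$ as on $\xi_t$. That interval grows only by gaining a site that has just become infected. Thus every mark preserves the identity.

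(b) Each mark is an order-preserving map on configurations, so $\zeta^J_t\le\zeta_t$. We check that equality on $[l,\infty)$, where $l=\min I^J_t$, is preserved. A mark acting on a site of $[l,\infty)$ has the same effect in both processes. Moreover $l$ decreases only when $l-1$ becomes infected in $\zeta^J$, and then it is infected in $\zeta$ too.
\end{proof}

\section{Waiting time estimates}\label{wait}

We call $\zeta_t^{(-\infty,0]}$ the \emph{half-line process}. Its infected set is always unbounded below, since infinitely many negative sites have had no recovery. Let $\bar r_t$ be its rightmost infected site, and put
\[
\bar x_t=\max_{s\le t}\bar r_s,\qquad T_n=\inf\{t:\bar r_t=n\},\qquad D_j=T_{j+1}-T_j .
\]
The aim of this section is the following crude bound.

\begin{prop}\label{crude}
All $T_n$ are almost surely finite, and
\begin{equation}\label{maxD}
\big\|\max_{j<n}D_j\big\|_4\le C\log^3(n+1).
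\end{equation}
Furthermore, $\bar x_t-\bar r_t=O(\log^3\bar x_t)$ almost surely as $t\to\infty$.
\end{prop}

We need one fact about ordinary paths. For integers $x$, $s\ge0$ and $L\ge2$, let $Q_L(x,s)$ be the event that some path starting at time $0$ satisfies
\begin{equation}\label{cross}
\text{it lies in $(-\infty,x]$ throughout $[s,s+1]$, and in $(x,\infty)$ at time $s+L^2$.}
\end{equation}

\begin{lem}\label{Q}
$\pr(Q_L(x,s)^c)\le Ce^{-\gamma L}$, uniformly in $x$ and $s$.
\end{lem}

\begin{proof}
Let $A$ be the set of sites from which a path satisfying (\ref{cross}) starts at time $s$, so that $Q_L(x,s)=\{A\cap\xi_s\ne\emptyset\}$. The set $A$ is independent of the marks before time $s$. Summing the Poisson bound over the starting sites gives $\E|A|\le\mu L^2$.

Extend the construction to negative times, and let $\xi'$ be the set of sites reached at time $s$ by paths starting at time $s-L$. Start an ordinary contact process at time $s-L$ from $(-\infty,x-\lceil4\mu L\rceil]$. By the Poisson bound and (\ref{edge}), except with probability $Ce^{-\gamma L}$, its rightmost site stays at most $x$ until time $s+1$ and exceeds $x$ at time $s+L^2$. In that case $A$ meets $\xi'$. Finally, $\pr(y\in\xi'\setminus\xi_s)$ equals $0$ if $s\le L$ and $\theta_L-\theta_s$ otherwise. So $A$ meets $\xi'\setminus\xi_s$ with probability at most $\mu L^2(\theta_L-\theta)$, and (\ref{dens}) completes the proof.
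\end{proof}

\begin{proof}[Proof of Proposition \ref{crude}]
Call an arrow at time $t$ an \emph{attempt} if it goes from $\bar x_{t-}$ to $\bar x_{t-}+1$ and $\bar x_{t-}$ is infected. The record $\bar x$ increases exactly at the attempts that are $\lambda$-arrows. Each attempt thus succeeds with probability $\lambda/\mu$, given the past.

Let $u$ be $0$ or the time of an attempt, and let $x=\bar x_u$. Site $x$ is infected at time $u$, so by Lemma \ref{coup}(a) all of $\xi_u\cap(-\infty,x]$ is infected. If $Q_L(x,\lfloor u\rfloor)$ holds, its path is therefore infected at time $u$. It stays infected until it next jumps from $x$ to $x+1$, since no site of $(-\infty,x]$ is in state $-1$. Hence there is an attempt in $(u,u+L^2]$.

Suppose that $Q_L(x,s)$ holds for all $0\le x<n$ and $0\le s\le nL^3$, and that no site of $[0,n)$ makes $L$ failed attempts. By induction, attempts then occur at intervals of at most $L^2$ until $n$ is reached, and at most $L$ are made from each site. So $D_j\le L^3$ for all $j<n$. A union bound gives
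\begin{equation}\label{tail}
\begin{split}
\pr\big(T_n=\infty\text{ or }\max_{j<n}D_j>L^3\big)
&\le n(nL^3+1)Ce^{-\gamma L}+n(1-\lambda/\mu)^L\\
&\le Cn^2e^{-\gamma L}.
\end{split}
\end{equation}
This implies that $T_n<\infty$ almost surely, and also (\ref{maxD}).

Let $M_j=\max\{j-\bar r_t:T_j\le t<T_{j+1}\}$. Consider the first time in $[T_j,T_{j+1})$, if any, at which $\bar r_t\le j-2\mu L^3$. By the Poisson bound and Markov's inequality, with conditional probability at least $1/2$ site $j+1$ is not reached in the next $L^3$ time units. Thus
\[
\pr(M_j\ge2\mu L^3)\le2\,\pr(D_j>L^3).
\]
Take $L=\lceil4\gamma^{-1}\log(j+1)\rceil$, with $\gamma$ from the last line of (\ref{tail}). The Borel--Cantelli lemma gives $M_j=O(\log^3j)$ almost surely. Since $\bar x_t-\bar r_t\le M_{\bar x_t}$ and $\bar x_t\to\infty$, the last assertion follows.
\end{proof}

\begin{cor}\label{surv}
$\beta>0$.
\end{cor}

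\begin{proof}
By Proposition \ref{crude}, $\bar r_t\to\infty$ almost surely. Choose $m$ with $\pr(\inf_t\bar r_t>-m)>1/2$. By translation and reflection, with positive probability
\[
\inf I_t^{[-m,\infty)}<0<\sup I_t^{(-\infty,m]}\qquad\text{for all }t.
\]
By Lemma \ref{coup}(b) and its mirror image, these two sites are the extreme points of $I_t^{[-m,m]}$ while that set is nonempty. On this event the set is never a singleton, so it never becomes empty. The process started from the standard configuration equals $\zeta_0^{[-m,m]}$ at time $1$ with positive probability, and the Markov property completes the proof.
\end{proof}

\section{Hitting times}\label{hit}

This section is devoted to the following result. The events in it belong to the probability space constructed below.

\begin{thm}\label{hitthm}
There are $a,v\in(0,\infty)$ such that $T_n/n\to a$ almost surely and, conditional on any event of positive probability, $(T_n-an)/\sqrt n\Rightarrow N(0,v^2)$.
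\end{thm}

Let $\omega_0,\omega_1,\dots$ be independent graphical constructions. A process \emph{launched at} $k\ge0$ starts from a configuration with state $1$ at $k$ and $-1$ on $(k,\infty)$, and evolves as follows. For $j\ge k$, \emph{stage} $j$ begins when $j$ is first infected, and is completed when $j+1$ is first infected. During stage $j$ the process uses the marks of $\omega_j$, with the space-time origin moved to site $j$ and to the moment at which the stage begins.

Stage $j$ lasts at least until the first $\lambda$-arrow from $0$ to $1$ in $\omega_j$, so the stages do not accumulate. By the strong Markov property and translation invariance, the pieces used by one process, laid end to end, have the law of a graphical construction. Hence a launched process is a three state contact process. From the beginning of its stage $j$ onwards, it is a process launched at $j$.

The \emph{trial at} $k$ is the process launched at $k$ from the standard configuration translated to $k$. Let $R_k\in\{k,k+1,\dots,\infty\}$ be the first stage that it fails to complete. For finite $j$, the event $\{R_k=j\}$ depends only on $\omega_k,\dots,\omega_j$. A surviving trial almost surely completes every stage, by Lemma \ref{coup}(b) and the finiteness of the $T_n$. Thus $\pr(R_k=\infty)=\beta$. The key property of the construction is:
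\begin{equation}\label{key}
\begin{gathered}
\text{every process that begins stage $k$ completes the stages $k\le j<R_k$,}\\
\text{and spends the same time in each of them as the trial at $k$.}
\end{gathered}
\end{equation}
Indeed, the process and the trial begin stage $k$ with the same marks. By Lemma \ref{coup}(b) they have the same rightmost site while the trial lives. So they change stage at the same moments, and go on using the same marks.

Let $D_{k,j}$ be the duration of stage $j$ for the process launched at $k$ with $(-\infty,k]$ infected, and put
\[
T_{k,n}=\sum_{k\le j<n}D_{k,j}.
\]
We realize the half-line process as the case $k=0$, so that $D_j=D_{0,j}$ and $T_n=T_{0,n}$. Then $T_{k,n}$ is the same function of $(\omega_k,\dots,\omega_{n-1})$ as $T_{n-k}$ is of $(\omega_0,\dots,\omega_{n-k-1})$. Theorem \ref{hitthm} will follow from the next two propositions.

\begin{prop}\label{add}
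For $0<m<n$, we have $\|T_n-T_m-T_{m,n}\|_2\le C\log^3(n+1)$.
\end{prop}

\begin{proof}
Put $j_0=m-1$, and $j_{q+1}=R_{j_q+1}$ as long as $j_q<\infty$. Let $K$ be the number of finite terms among $j_1,j_2,\dots$. The event $\{j_q=j\}$ is independent of $R_{j+1}$, so $\pr(K\ge q)=(1-\beta)^q$. In particular $\|K\|_4<\infty$, by Corollary \ref{surv}.

By (\ref{key}), $D_{0,j}=D_{m,j}$ whenever $j_q<j<j_{q+1}$. This covers all $j\ge m$ except $j_1,\dots,j_K$. Hence
\[
|T_n-T_m-T_{m,n}|\le\sum_{m\le j<n}|D_{0,j}-D_{m,j}|
\le K\Big(\max_{j<n}D_{0,j}+\max_{m\le j<n}D_{m,j}\Big).
\]
Now apply the Cauchy--Schwarz inequality and (\ref{maxD}).
\end{proof}

\begin{prop}\label{var}
$\Var(T_n)\ge n\beta\lambda/(1+\lambda)^3$.
\end{prop}

\begin{proof}
In $\omega_j$, merge the recoveries at $0$ and the $\lambda$-arrows from $0$ to $1$ into one Poisson process of rate $1+\lambda$, and let $e_j$ be its first point. The remaining data of $\omega_j$ are the later interarrival times, the types of the merged marks, and all other marks. These are independent of $e_j$. Call $j$ \emph{quick} if the mark at $e_j$ is an arrow. Any process that begins a quick stage $j$ completes it in time exactly $e_j$. Let
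\[
G=\{0\le j<n:\ j\text{ is quick and }R_{j+1}\ge n\}.
\]
By independence, $\E|G|\ge n\beta\lambda/(1+\lambda)$.

Suppose that $j\in G$, and change $e_j$ while keeping all other data fixed (null sets are ignored). This does not change $G$. Indeed, quickness is unaffected, and so is $R_{i+1}$ for $i\ge j$. For $i<j$, the quickness of $j$ and (\ref{key}) show that $R_{i+1}\ge n$ if and only if $R_{i+1}\ge j$, and the latter event does not involve $\omega_j$. Nor does the change affect $D_i$ for $i<j$ or, by (\ref{key}), for $j<i<n$.

So, for a fixed set $\Lambda$, the event $\{G=\Lambda\}$ does not depend on $(e_j)_{j\in\Lambda}$, and on this event neither does $T_n-\sum_{j\in\Lambda}e_j$. Therefore $\Var(T_n\mid G)\ge|G|/(1+\lambda)^2$. Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hitthm}]
Write $\sd$ for standard deviation. Fix $m\ge1$ and put
\[
U_n=\sum_{0\le i<n/m}T_{im,\,\min\{(i+1)m,\,n\}},\qquad W_n=T_n-U_n .
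\]
Then $W_n=0$ for $n\le m$. Let $h\in\{m,2m,4m,\dots\}$ and $h<n\le2h$. Cutting at $h$ expresses $W_n$ as the sum of $W_h$, an independent copy of $W_{n-h}$, and $T_n-T_h-T_{h,n}$. By Proposition \ref{add}, the last term has $L^2$ norm at most $Cn^{1/4}$. Thus
\begin{align*}
|\E W_n|&\le|\E W_h|+|\E W_{n-h}|+Cn^{1/4},\\
\sd(W_n)&\le\big(\Var W_h+\Var W_{n-h}\big)^{1/2}+Cn^{1/4}.
\end{align*}
So when the range of $n$ is extended from $[1,h]$ to $[1,2h]$, the maximum of $|\E W_n|/n$ grows by at most $Ch^{-3/4}$, and that of $\sd(W_n)/\sqrt n$ by at most $Ch^{-1/4}$. Summing over $h$ gives, with $C$ independent of $m$ and $n$,
\begin{equation}\label{W}
|\E W_n|\le Cn\,m^{-3/4},\qquad \sd(W_n)\le C\sqrt n\,m^{-1/4}.
\end{equation}

For fixed $m$, the variable $U_n$ is a sum of $\lfloor n/m\rfloor$ independent copies of $T_m$ and a remainder bounded in $L^2$. By (\ref{W}), all limit points of $\E T_n/n$ lie within $Cm^{-3/4}$ of $\E T_m/m$. Likewise, all limit points of $\sd(T_n)/\sqrt n$ lie within $Cm^{-1/4}$ of $\sd(T_m)/\sqrt m$. As $m$ is arbitrary, the two sequences have finite limits $a$ and $v$, and
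\begin{equation}\label{mean}
|\E T_m-am|\le Cm^{1/4}.
\end{equation}
Every stage waits for a $\lambda$-arrow, so $a\ge1/\lambda$. Proposition \ref{var} gives $v>0$. Since $\Var(T_n)=O(n)$, Chebyshev's inequality and the Borel--Cantelli lemma give $T_n/n\to a$ almost surely along the squares. Monotonicity of $T_n$ extends this to all $n$.

The classical central limit theorem gives $(U_n-\E U_n)/\sqrt n\Rightarrow N(0,\Var(T_m)/m)$. This remains true conditional on an event of positive probability that depends on finitely many $\omega_j$, because such an event is independent of all but a bounded number of the summands. By approximation, it remains true conditional on any event of positive probability. By (\ref{W}) and (\ref{mean}),
\[
\Big\|\frac{T_n-an}{\sqrt n}-\frac{U_n-\E U_n}{\sqrt n}\Big\|_2\le Cm^{-1/4}+Cn^{-1/4}.
\]
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

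Corollary \ref{surv} gives $\beta>0$. Put $\alpha=1/a$ and $\sigma^2=\alpha^3v^2$.

\begin{proof}[Proof of (i) and (ii)]
Realize the process of the theorem as the trial at $0$. On $S$ it uses the same marks as the half-line process, by (\ref{key}), so $r_t=\bar r_t$ for all $t$. Since $T_{\bar x_t}\le t<T_{\bar x_t+1}$, Theorem \ref{hitthm} gives $\bar x_t/t\to\alpha$ almost surely. By Proposition \ref{crude},
\begin{equation}\label{close}
r_t=\bar x_t+O(\log^3t)\qquad\text{almost surely on }S,
\end{equation}
which proves (i).

For real $y$, let $n=\lceil\alpha t+y\sqrt t\rceil$. Then $(t-an)/\sqrt n\to-y\alpha^{-3/2}$. With $\Phi$ the standard normal distribution function, Theorem \ref{hitthm} gives
\[
\pr(\bar x_t\ge\alpha t+y\sqrt t\mid S)=\pr(T_n\le t\mid S)\to\Phi(-y/\sigma).
\]
Together with (\ref{close}), this proves (ii).
\end{proof}

For the last two parts we return to a single graphical construction. By Lemma \ref{coup}(a), part (i) and symmetry, almost surely on $S$,
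\begin{equation}\label{window}
I_t=\xi_t\cap[l_t,r_t],\qquad r_t/t\to\alpha,\qquad l_t/t\to-\alpha .
\end{equation}

\begin{proof}[Proof of (iii)]
Let $Z_t=|\xi_t\cap[-\alpha t,\alpha t]|$. By (\ref{window}) it suffices to show that $Z_t/t\to2\alpha\theta$ almost surely. This fact about the ordinary contact process is from \cite{DG}; we include a proof.

For $t\ge1$, let $Y_x$ indicate that $x$ is reached at time $t$ by a path that starts at time $t-t^{1/4}$ and stays within distance $\sqrt t$ of $x$. By (\ref{dens}) and the Poisson bound, $Y_x$ differs from the indicator of $\{x\in\xi_t\}$ with probability at most $Ce^{-\gamma t^{1/4}}$. Split the sites of $[-\alpha t,\alpha t]$ into residue classes modulo $\lceil3\sqrt t\rceil$. Each class has order $\sqrt t$ sites, and within it the $Y_x$ are i.i.d.\ with mean $\theta+o(1)$. Hoeffding's inequality in each class and a union bound give, for every $\epsilon>0$ and all large $t$,
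\[
\pr(|Z_t-2\alpha\theta t|>\epsilon t)\le Cte^{-\gamma t^{1/4}}.
\]
Hence, for each $\delta>0$, the convergence holds almost surely along the times $k\delta$, $k\ge1$.

For $t\in[k\delta,(k+1)\delta]$, the difference $|Z_t-Z_{k\delta}|$ is at most $2\alpha\delta+2$ plus the number of marks that act on the sites $|x|\le\alpha(k+1)\delta$ during this time interval. That number is Poisson, with mean asymptotic to $2\alpha(1+2\mu)k\delta^2$. Almost surely it is at most twice its mean for all large $k$. So $\limsup_t|Z_t/t-2\alpha\theta|\le4\alpha(1+2\mu)\delta$ almost surely, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of (iv)]
Fix finite sets $B\subseteq F\subset\Z$. Let $\xi'_t\supseteq\xi_t$ be the set of sites reached at time $t$ by paths starting at time $t/2$. The two sets differ on $F$ with probability at most $|F|(\theta_{t/2}-\theta_t)$, which tends to $0$. The event $\{I_{t/2}\ne\emptyset\}$ is independent of $\xi'_t$ and decreases to $S$. By (\ref{window}),
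\[
\pr(I_t\cap F=B,\ S)=\pr(\xi'_t\cap F=B)\,\pr(I_{t/2}\ne\emptyset)+o(1)
\to\beta\,\bar\nu_\mu\{A:A\cap F=B\}.
\]
This is the conditional statement. Off $S$ the set $I_t$ is eventually empty, which gives the unconditional one.
\end{proof}

\end{document}
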